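\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\tO}{\widetilde O}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\be}{\boldsymbol\eta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Convergence of Dokchitser's continued fraction]{Convergence of Dokchitser's Continued Fraction for Gamma Factors of Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dokchitser's algorithm for $L$-functions evaluates the inverse Mellin transform of a gamma factor by turning its divergent asymptotic series into a continued fraction. Beyond the cases which reduce to Stieltjes series, the convergence of this fraction has rested on experiment. We prove, for every gamma factor of degree three, that its Pad\'e convergents tend to the correct function outside a set of Hausdorff dimension zero, and we find the exact rate. Apart from degenerate parameters, which are also treated, the $N$-th convergent at $x$ has error $\exp(-(6+o(1))\sqrt{Nx})$. This follows from a general theorem on Pad\'e approximants of functions whose jump across a half-line oscillates.
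\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

\subsubsection{Inverse Mellin transforms of gamma factors}

Let $d\geq2$ and $\lambda_1,\dots,\lambda_d\in\mathbb C$. Define $\phi$ by
\[
\int_0^\infty\phi(t)\,t^{s}\,\frac{dt}t=\prod_{j=1}^d\Gamma\Big(\frac{s+\lambda_j}2\Big).
\]
To compute an $L$-function with this gamma factor, one needs many values of $\phi$ to high precision. Write
\[
\phi(x^{d/2})=\frac{2(2\pi)^{(d-1)/2}}{\sqrt d}\,e^{-dx}\,x^{(1-d+\sum\lambda_j)/2}\,F(x).
\]
Then $F$ has an asymptotic expansion $\sum_{k\geq0}M_kx^{-k}$ with $M_0=1$. The series is in general divergent.

Let $C_N(x)$ be the Pad\'e approximant of type $(\lceil N/2\rceil,\lfloor N/2\rfloor)$ to this series in the variable $z=1/x$. That is, $C_N=A/B$ with polynomials $A$ and $B\neq0$ of at most these degrees such that $B(z)\sum M_kz^k-A(z)=O(z^{N+1})$. When the series has a regular continued fraction
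\[
\alpha_0+\cfrac z{\alpha_1+\cfrac z{\alpha_2+\cdots}}\,,
\]
$C_N$ is its $N$-th convergent.

\subsubsection{Dokchitser's problem}

Dokchitser \cite[\S5]{Do} proposed to compute $F$ by means of $C_N$. He observed numerically that the $C_N$ converge, that they do so rapidly, and that the limit is $F$, and he remarked that each of these three assertions seems hard to prove in any generality. Cohen \cite[\S9.3]{Co} reports that the method is used throughout the software for $L$-functions, that its speed resembles that of the fraction for the incomplete gamma function, and that not even convergence has been proved.

The classical theory applies to Cauchy transforms of positive measures. It covers certain cases with $d=2$, where $\phi$ is a $K$-Bessel function (see \cite[Remark 6.4]{Do}), and L\'opez \cite{Lo} extended it to rational perturbations. Without positivity, Pad\'e approximants may have spurious poles, and one looks for convergence outside small sets. Stahl \cite{St} proved such a theorem for functions with branch points. Baratchart and Yattselev \cite{BY} proved one for compactly supported complex measures whose argument has bounded variation. Both theorems concern convergent series.

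For $d=3$ and typical real $\lambda_j$, the series diverges, and the jump of $F$ across the negative axis behaves like
\[
e^{9x/2}\cos\Big(\frac{3\sqrt3}2x+\mathrm{const}\Big),\qquad x\to-\infty .
\]
An approximant of degree $n$ depends on this jump over an interval of length comparable to $n$. The number of sign changes which matter is thus proportional to the degree. We know of no earlier convergence theorem in this situation.

\subsection{Outline of article}

\subsubsection{Results on gamma factors}

Define $e_k$ by $\prod_j(1+e^{\pi i\lambda_j}u)=\sum_ke_ku^k$.

\begin{thm}\label{thm: three}
Let $d=3$ and let $\lambda_1,\lambda_2,\lambda_3\in\mathbb C$ be arbitrary. If $e_1=e_2=0$, then $C_N=F$ for all large $N$. Otherwise there is a set $Z$ of Hausdorff dimension zero such that, for every $x\in(0,\infty)\smallsetminus Z$,
\[
\log|F(x)-C_N(x)|=-\gamma\sqrt{Nx}+O\big(\sqrt N/\log N\big),\qquad N\to\infty .
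\]
Here $\gamma=6$ if $e_1e_2\neq0$, and $\gamma=(18+12\sqrt3)^{1/2}$ if exactly one of $e_1,e_2$ vanishes.
\end{thm}

The condition $e_1e_2\neq0$ holds when the $\lambda_j$ are all integers, and also when they are all purely imaginary. This includes cubic fields, symmetric squares of holomorphic modular forms, and tempered spherical Maass forms on $\mathrm{GL}_3$. The proof also applies to complex $x$ and to some gamma factors of other degrees.

\begin{thm}\label{thm: general}
Let $k$ be an integer with $2k\leq d\leq4k+1$. Suppose that $e_ke_{d-k}\neq0$ and that $e_j=0$ for $j\notin\{0,k,d-k,d\}$. Then, for all $x\in\mathbb C\smallsetminus(-\infty,0]$ outside a set of Hausdorff dimension zero,
\[
\log|F(x)-C_N(x)|=-4\sin(\pi k/d)\Re\sqrt{dNx}+O\big(\sqrt N/\log N\big).
\]
\end{thm}

Examples are all non-terminating cases with $d=2$, quartic fields with two real places, and curves of genus three.

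These results do not cover every gamma factor of degree at least four; $\Gamma(s/2)^4$ is the first omitted example. We also do not decide whether the exceptional set is empty.

\subsubsection{Functions with an oscillating jump}

We work on the Riemann surface of $\log x$. Fix $a>0$, $b\geq0$ and a small $\delta>0$, and put
\[
\mathbb S=\{x:|\arg x-\pi|<\pi/2+3\delta\}.
\]
For a function $f$ on the surface, write $f_+(x)=f(x)$ and $f_-(x)=f(xe^{-2\pi i})$. Let $F$ now be any holomorphic function on $|\arg x|<3\pi/2+3\delta$, and define $w$ on $\mathbb S$ by $F_--F_+=2\pi iw$. We assume the following.

\begin{itemize}
\item[(H1)] $F$ is bounded for $|x|\geq1$, $|\arg x|\leq\pi$, and $F(x)=O(|x|^{-C})$ for $|x|\leq1$.
\item[(H2)] For large $x\in\mathbb S$ we have $w=f_1e^{(a+ib)x}+f_2e^{(a-ib)x}$, where $f_1,f_2$ are holomorphic and tend to nonzero limits at infinity. If $b=0$, we take $f_1=f_2$.
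\item[(H3)] $\max_{|x+r|\leq r/2}|w(x)|\geq r^C$ for all small $r>0$.
\end{itemize}

\begin{thm}\label{thm: main}
Assume {\rm(H1)--(H3)}. Fix an integer $\ell\geq0$ and a compact set $\cK\subset\mathbb C\smallsetminus(-\infty,0]$, and let $n$ be large. Let $P\neq0$ and $Q$ be polynomials of degree at most $n$ with $PF-Q=O(x^{\ell-n})$ as $x\to+\infty$. Then
\[
\log\Big|F(x)-\frac{Q(x)}{P(x)}\Big|=-4\Re\sqrt{anx}+O_{F,\ell,\cK}\big(\sqrt n/\log n\big)
\]
for all $x\in\cK$ outside at most $\sqrt n$ discs of radius $\exp(-n^{1/1000})$.
\end{thm}

The rate is independent of the frequency $b$. It is the rate for the Laguerre weight $e^{ax}$, that is, for the incomplete gamma function, in agreement with Cohen's observation. The parameter $\ell$ allows one to treat also fractions with finitely many irregular steps.

\subsubsection{The method}

In \S\ref{sec: gamma} we deduce Theorems \ref{thm: three} and \ref{thm: general} from Theorem \ref{thm: main}, using a connection formula obtained by rotating the argument of $F$.

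In \S\S\ref{sec: weight}--\ref{sec: origin} we study the polynomials orthogonal for the sign-changing weight $e^{\alpha x}\cos bx$, without locating their zeros. Translation by a period multiplies this weight by a constant greater than one. Consequently a certain Casoratian is holomorphic outside a bounded interval, and a maximum principle shows that it controls the product of the polynomial and its Cauchy transform on a half-plane. A comparison with the Wronskian then bounds the Casoratian itself. The same translation evaluates a Fredholm determinant, and this gives the exact rate. In \S\ref{sec: transfer} we pass to $F$ by a change of variable.

Several ingredients are standard. The Wronskian is the tool of Laguerre's method (see \cite{Nu}), and the Casoratian is its counterpart for weights of Meixner type. The matrix of polynomials and Cauchy transforms is that of Fokas, Its and Kitaev \cite{FIK}, and comparison with Bessel functions is the usual step at a hard edge \cite{Va}. For the Laguerre weight, the translation identity is the one behind Edelman's law for the smallest eigenvalue \cite{Ed}.

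\section{Preliminaries on gamma factors}\label{sec: gamma}

\subsection{The connection formula}

Put $\mu_j=\frac12\lambda_j-\frac1{2d}\sum_i\lambda_i$, so that $\sum\mu_j=0$. Then
\begin{equation}\label{2eq: Phi}
\Phi(x):=\frac1{2\pi i}\int\prod_{j=1}^d\Gamma(s+\mu_j)\,x^{-ds}\,ds=\frac{(2\pi)^{(d-1)/2}}{\sqrt d}\,e^{-dx}x^{(1-d)/2}F(x).
\end{equation}
This is a Meijer $G$-function, and it is the Bessel function $H^+(ix;-\mu_1,\dots,-\mu_d)$ of \cite{Qi}. We use two known facts; see \cite[Chapter 5]{Lu} or \cite[\S\S7, 8]{Qi}.

\begin{itemize}
\item[(i)] $\Phi$ extends to the whole surface, depends continuously on the $\mu_j$, and satisfies $\prod_j(x\frac d{dx}-d\mu_j)\Phi=(-dx)^d\Phi$. For generic $\mu_j$ it is a sum of the powers $x^{d\mu_j}$ multiplied by entire functions of $x^d$.
\item[(ii)] The expansion $F\sim\sum M_kx^{-k}$ holds uniformly on closed subsectors of $|\arg x|<\pi+\pi/d$.
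\end{itemize}

Let $\xi=e^{2\pi i/d}$, and let $\sigma_k$ be the $k$-th elementary symmetric function of the numbers $e^{2\pi i\mu_j}$. It is a nonzero multiple of $e_k$, and $\sigma_0=\sigma_d=1$.

\begin{lem}
We have
\begin{equation}\label{2eq: connection}
F_-(x)-F_+(x)=\sum_{k=1}^{d-1}\sigma_k\,e^{-\pi ik/d}\,e^{d(1-\xi^{-k})x}F(\xi^{-k}x).
\end{equation}
\end{lem}

\begin{proof}
The rotation $x\mapsto\xi^{-1}x$ multiplies the $j$-th summand in (i) by $e^{-2\pi i\mu_j}$. Hence $\sum_{k=0}^d(-1)^k\sigma_k\Phi(\xi^{-k}x)=0$, first for generic $\mu_j$ and then by continuity for all. Now insert \eqref{2eq: Phi}.
\end{proof}

\subsection{Deduction of Theorems \ref{thm: three} and \ref{thm: general}}

Under the assumptions of Theorem \ref{thm: general}, only the terms $k$ and $d-k$ survive in \eqref{2eq: connection}. Their exponents are $a\pm ib$, where
\[
a=2d\sin^2(\pi k/d),\qquad b=d\sin(2\pi k/d).
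\]
Since $d<4k+2$, for small $\delta$ both $\xi^{-k}\mathbb S$ and $\xi^{k-d}\mathbb S$ lie in a closed subsector of the sector in (ii). This gives (H2). Condition (H1) follows from (ii) and from the regular singularity at $0$.

The function $w$ is $e^{dx}x^{(d-1)/2}$ times a nonzero solution $y$ of the differential equation. By Gronwall's inequality in the variable $\log x$, the vector $((x\frac d{dx})^jy)_{j<d}$ has norm at least $r^C$ at $x=-r$ for small $r$. Cauchy's estimates now give (H3).

Write $C_N=A/B$, and put $n=\lceil N/2\rceil$, $P=x^nB(1/x)$ and $Q=x^nA(1/x)$. Then $PF-Q=O(x^{-n})$, so Theorem \ref{thm: main} applies. The series $\sum_n\sqrt n\exp(-sn^{1/1000})$ converges for every $s>0$. Hence the points lying in infinitely many exceptional discs form a set of dimension zero. Exhausting the slit plane by compact sets proves Theorem \ref{thm: general}, and with it the case $e_1e_2\neq0$ of Theorem \ref{thm: three}.

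Let $d=3$ and $e_2=0\neq e_1$. By \eqref{2eq: connection}, the jump of $F(e^{-\pi i/6}x)$ is a nonzero multiple of $e^{3\sqrt3x}F(e^{-5\pi i/6}x)$. So this rotated function satisfies (H1)--(H3) with $a=3\sqrt3$ and $b=0$. Theorem \ref{thm: main} at the point $e^{\pi i/6}x$ gives
\[
\gamma^2=24\sqrt3\cos^2(\pi/12)=18+12\sqrt3 .
\]
If $e_1=0\neq e_2$, we rotate in the opposite direction. Finally, if $e_1=e_2=0$, then $F$ is single-valued, and (H1) shows that it is a polynomial in $1/x$. \qed

\section{The periodic weight}\label{sec: weight}

From now on $n$ is large, and
\[
X=n^{1/100},\qquad E=\sqrt{n/X}=n^{0.495}.
\]
We write $\tO(B)$ for a quantity of modulus at most $CB(\log n)^C$. Constants never depend on $n$, $P$ or $Q$. For column vectors in $\mathbb C^2$, $\bv\wedge\bv'$ is their determinant.

\subsection{Two lemmas from function theory}

The first is the usual consequence of Jensen's formula and Harnack's inequality.

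\begin{lem}\label{lem: Jensen}
Let $\cK\subset D'\Subset D$, where $\cK$ is compact, $D'$ is open and $D$ is a domain. Let $f$ be holomorphic on $D$ and let $B\geq1$. Suppose that $\log|f|\leq B$ on $D$ and that $\log|f|\geq-B$ at some point of $\cK$. Then $f$ has $O(B)$ zeros $z_j$ in $D'$, and $\log|f(x)|=\sum_j\log|x-z_j|+O(B)$ on $\cK$.
\end{lem}

\begin{lem}\label{lem: glue}
Let an annulus contained in $n^{-C}<|x|<n^C$ be covered by two open sectors of fixed angles. Let $u_1,u_2$ be subharmonic on these sectors and differ by at most $B$ on their intersection. Then there is a subharmonic function $u$ on the annulus with $u=u_i+\tO(B)$ on the $i$-th sector. It is continuous if $u_1,u_2$ are.
\end{lem}

\begin{proof}
Choose smooth functions $\psi_i$ of $\arg x$ with values in $[0,2]$, such that $\psi_1\psi_2=0$ and $\psi_i=2$ near the two sides of the $i$-th sector. Take
\[
u=\max_i(u_i-B\psi_i)+CB\log^2|x|,
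\]
the maximum being over the terms which are defined. Near a side of either sector the other term attains the maximum. Since $\Delta\log^2|x|=2|x|^{-2}$, the function $u$ is subharmonic when $C$ is large.
\end{proof}

\subsection{Orthogonal polynomials}

Put $T=2\pi/b$ if $b>0$, and $T=1$ if $b=0$. For $\alpha\in[a,a+n^{-10}]$ let
\[
w_0(x)=e^{\alpha x}\cos bx,\qquad\kappa=e^{\alpha T}>1,\qquad\cL(q)=\int_{-\infty}^0q(t)w_0(t)\,dt .
\]
Thus $w_0(x+T)=\kappa w_0(x)$. The product formula for the cosine gives
\begin{equation}\label{3eq: cos}
|w_0(x)|\geq e^{-\alpha r}|\cos br|,\qquad|x|=r .
\end{equation}

Let $\tau_k=\det(\cL(t^{i+j}))_{0\leq i,j<k}$. As a function of $\alpha$, this is the Wronskian of the derivatives of $\alpha/(\alpha^2+b^2)$ of orders less than $k$, so it is not identically zero. For $b>0$ it has the form
\[
\tau_k=b^{-k^2}(1+\alpha^2/b^2)^{-k^2}N_k(\alpha/b),\qquad N_k\in\mathbb Z[u],\quad\deg N_k\leq2k^2 .
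\]
For $b=0$ it is a nonzero integer multiple of $\alpha^{-k^2}$. \emph{We fix $\alpha$ at distance at least $n^{-14}$ from the $O(n^3)$ zeros of $\tau_1,\dots,\tau_{2n+1}$.} Then $\log|\tau_k|=O(n^2\log n)$ for these $k$. Indeed, the upper bound is trivial, and the lower bound follows by factoring $N_k$.

For $k\leq2n$ the monic orthogonal polynomials $P_k$ exist, and $h_k=\cL(P_k^2)=\tau_{k+1}/\tau_k$. By the Toda identities, their recurrence is
\[
xP_k=P_{k+1}+(\partial_\alpha\log h_k)P_k+\frac{h_k}{h_{k-1}}P_{k-1},\qquad\frac{h_k}{h_{k-1}}=\partial_\alpha^2\log\tau_k .
\]
By the choice of $\alpha$, the recurrence coefficients are $O(n^C)$. Hence so are the zeros of the $P_k$.

Let $\rho_k(x)=\int_{-\infty}^0P_k(t)w_0(t)(x-t)^{-1}dt$. Then $\rho_k\sim h_kx^{-k-1}$, and $P_{k+1}\rho_k-P_k\rho_{k+1}=h_k$. With $\epsilon=\operatorname{sgn}h_{n-1}$, define
\[
\bp=|h_{n-1}|^{-1/2}\binom{\epsilon P_n}{P_{n-1}},\qquad\br=|h_{n-1}|^{-1/2}\binom{\epsilon\rho_n}{\rho_{n-1}},
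\]
and put $U=\log\|\bp\|$ and $V=\log\|\br\|$. The vector $\br+w_0\bp\log x$ is entire. So $\br$ extends to the whole surface, and
\begin{equation}\label{3eq: basic}
\bp\wedge\br=1,\qquad\br_--\br_+=2\pi iw_0\bp .
\end{equation}
In particular,
\begin{equation}\label{3eq: lower}
U+V\geq0,\qquad V_++V_-\geq\log|w_0| .
\end{equation}
The bounds for $\tau_k$ and for the zeros give the rough estimate
\begin{equation}\label{3eq: rough}
U,\,V\leq Cn^3\qquad(n\leq|x|\leq n^{11},\ |\arg x|\leq\pi).
\end{equation}
By \eqref{3eq: basic}, it persists at bounded distance beyond the cut.

\subsection{The translation identity}

The reproducing kernel of $\cL$ on polynomials of degree less than $n$ is
\[
K(x,y)=\frac{\bp(x)\wedge\bp(y)}{x-y}.
\]
Let $Kw_0$ be the operator on $L^2(0,T)$ with kernel $K(x,y)w_0(y)$.

\begin{lem}\label{lem: Fredholm}
We have $\det(I+Kw_0)=e^{\alpha Tn}$. Moreover, $(I+Kw_0)^{-1}=I-K'w_0$, where $K'(x,y)=\kappa^{-1}K(x-T,y-T)$.
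\end{lem}

\begin{proof}
The functional $\cL'(q)=\int_{-\infty}^Tqw_0\,dt$ equals $\kappa\cL(q(\cdot+T))$. So its Hankel determinant of order $n$ is $\kappa^n\tau_n$, and its reproducing kernel is $K'$. The ratio of the two Hankel determinants is $\det(I+Kw_0)$. Applying $\cL'-\cL$ to $K(x,\cdot)K'(\cdot,y)$ gives $Kw_0K'=K-K'$, which proves the second assertion.
\end{proof}

It follows that $\|\bp(x_0)\|\geq n^{-2}$ at some $x_0\in[0,T]$. Otherwise Markov's inequality would give $K=O(n^{-2})$ on $[0,T]^2$, and the determinant would be $1+o(1)$.

Let $\be$ run over the three real unit vectors making angles $0,\pm\pi/3$ with $\bp(x_0)$. We call the pairs $(p,\rho)=(\be\cdot\bp,\be\cdot\br)$ the \emph{components}. Each $p$ is a real polynomial with $|p(x_0)|\geq n^{-2}/2$, and $\rho=O(x^{-n})$ at infinity in the slit plane. A vector can be nearly orthogonal to at most one $\be$, so
\begin{equation}\label{3eq: polar}
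\|\bv\|\,\|\bv'\|\asymp\max_{\be}|\be\cdot\bv|\,|\be\cdot\bv'|,\qquad\bv,\bv'\in\mathbb C^2 .
\end{equation}

\section{Estimates for the periodic weight}\label{sec: estimates}

\subsection{The Casoratian and the Wronskian}

For a component $(p,\rho)$, define
\[
H(x)=\kappa\,p(x+T)\rho(x)-p(x)\rho(x+T),\qquad W=(pw_0)\rho'-(pw_0)'\rho .
\]
By \eqref{3eq: basic}, the jumps of the two terms of $H$ cancel on $(-\infty,-T)$. So $H$ is holomorphic off $[-T,0]$, infinity included. The function $xW$ is entire.

\begin{lem}\label{lem: coefficients}
Write $H=\sum_{j\geq0}H_jx^{-j}$. Then $|H_j|\leq n^{C(j+1)}$ for $j\leq n$.
\end{lem}

\begin{proof}
For $k=n-1,n$ we have
\[
\rho_k=P_k\sum_{l=k}^{2n-1}\frac{h_l}{P_lP_{l+1}}+O(x^{-3n-1}).
\]
The term $l$ contributes to $H_j$ only if $l-n+1\leq j$, and then $|h_l/h_{n-1}|\leq n^{Cj}$. All the polynomials involved have zeros of size $O(n^C)$. Hence, after removal of the leading power of $x$, the expansions of these polynomials, of their reciprocals and of their translates by $T$ are majorized by $(1-n^{C}/x)^{-1}$. The bound follows.
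\end{proof}

\begin{lem}\label{lem: reflection}
For $t>T$,
\[
\sup_{\Re x\geq t}|p\rho|\leq\frac1{\kappa-1}\sup_{\Re x\geq t-T}|H| .
\]
\end{lem}

\begin{proof}
For $s\geq-T/2$ put $A(s)=\sup_{y\in\mathbb R}|p(t-s+iy)\rho(t+s+iy)|$. Since $p$ is real, $A(s)$ is the supremum on $\Re z=s$ of the modulus of $p(t-z)\rho(t+z)$. This function is bounded and holomorphic on $\Re z\geq-T/2$, so $A$ is nonincreasing. The definition of $H$ on the line $\Re x=t-T/2$ gives
\[
\kappa A(-T/2)\leq\sup|H|+A(T/2)\leq\sup|H|+A(-T/2).
\]
Finally, $\sup_{\Re x\geq t}|p\rho|=A(0)\leq A(-T/2)$.
\end{proof}

\begin{prop}\label{prop: bounds}
The following estimates hold.
\begin{itemize}
\item[(1)] $U+V\leq\tO(E)$ for $\Re x\geq10X$, on the principal sheet.
\item[(2)] $\log|H|\leq\tO(E)$ for $|x|\geq8X$.
\item[(3)] $\log|xW|\leq\tO(E+|x|)$ for $|x|\leq n^2$.
\item[(4)] $U(x)\leq\tO(\sqrt{nr})$ for $|x|\leq r$, where $r\geq X$.
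\end{itemize}
\end{prop}

\begin{proof}
Fix a component. Put $t=10X$ and $m=\log^+\sup_{\Re x\geq t}|p\rho|$. We bound $W$, $p$ and $H$ in terms of $m$, and then bound $m$.

\emph{Step} 1. \emph{The Wronskian.} Let $x_j$ be the zeros of $p$. For $\Re x\geq t+1$ we have $|p\rho/(x-x_j)|\leq3e^m$; when $|x-x_j|<1/3$, apply the maximum principle on the disc of radius $2/3$ about $x_j$. Hence $|p'\rho|\leq3ne^m$. Also $|(p\rho)'|\leq e^m$ there, and so
\[
\log|xW|\leq m+C\log n+C|x|,\qquad\Re x\geq t+1 .
\]
Put $z=t+1-x$. On the boundary of the half-disc $\Re z\geq0$, $|z|\leq n^3$, this estimate and \eqref{3eq: rough} give $\log|xW|\leq m+CX+C|z|$. The harmonic function $\Re(z\log(en^3/z))$ is at least $|z|$ on the half-disc, and it is $\tO(1+|z|)$. Therefore
\begin{equation}\label{4eq: W}
\log|xW|\leq m+\tO(X+|x|),\qquad|x|\leq n^2 .
\end{equation}

\emph{Step} 2. \emph{The polynomial.} The function $f=\rho/(pw_0)$ has derivative $W/(pw_0)^2$, and it changes by $-2\pi i$ around the origin. Thus $\min|pw_0|^2\leq\max|xW|$ on every circle $|x|=r$.

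As in Beurling's projection argument, let $p^*(x)=|p_0|\prod(x+|x_j|)$, where $p_0$ is the leading coefficient of $p$. Then $|p^*(-r)|\leq|p(x)|\leq p^*(r)$ for $|x|=r$. By \eqref{3eq: cos} and \eqref{4eq: W},
\[
\log|p^*(-s)|\leq m+\tO(X+s)-\log|\cos bs|,\qquad0<s\leq n .
\]
At a point $r\geq X$, the Green function of $\mathbb C\smallsetminus[-n,0]$ with pole at infinity is at most $2\sqrt{r/n}$, and harmonic measure has density
\[
\frac{\sqrt{r(r+n)}}{\pi(r+s)\sqrt{s(n-s)}}\leq C\big(s^{-1/2}+(n-s)^{-1/2}\big).
\]
The integral of $s$ against this density is $\sqrt{r(r+n)}-r\leq\sqrt{nr}$, and that of $-\log|\cos bs|$ is $O(\sqrt n)$. Hence
\begin{equation}\label{4eq: p}
\max_{|x|\leq r}\log|p|\leq m+\tO(\sqrt{nr}),\qquad r\geq X .
\end{equation}
By Jensen's formula at $x_0$, the polynomial $p$ has $\tO(m+\sqrt{nr})$ zeros in $|x|\leq r$. Integrating against $r^{-2}dr$, we obtain
\begin{equation}\label{4eq: zeros}
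Y:=\sum_j\min(1/X,1/|x_j|)=\tO(m/X+E).
\end{equation}
Trivially, also $Y\leq n/X$.

\emph{Step} 3. \emph{The Casoratian.} For almost every $x$,
\[
H(x)=-\kappa\,w_0(x)p(x)p(x+T)\int_x^{x+T}\frac W{(pw_0)^2}\,dz .
\]
For $X\leq|x|\leq2X$, this identity and \eqref{4eq: W} yield
\[
\log|H(x)|\leq m+\tO(X)+2\log^+\frac1{|\Im x|}+\sum_j\omega(x-x_j),
\]
where
\[
\omega(z)=\log\frac{|z|\,|z+T|}{\operatorname{dist}(0,[z,z+T])^2}.
\]
The function $\omega$ is nonnegative and locally integrable, and it is $O(1/|z|)$ at infinity. So the mean of $(\log|H|-m)^+$ over the annulus is at most some $B\geq1$ with $B=\tO(X+Y)$. The same bound then holds for its mean over some circle in the annulus.

Put $\mathcal M(r)=\max_{|x|=r}\log^+|H|$. Poisson's inequality outside that circle gives $\mathcal M(4X)\leq m+CB$. On the other hand, Lemma \ref{lem: reflection} gives $m\leq\mathcal M(8X)+C$. Thus
\[
\mathcal M(4X)\leq\mathcal M(8X)+CB .
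\]
Let $J=\lceil C'B\rceil$ with $C'$ large; note that $J\leq n$. By Cauchy's estimates,
\[
\sum_{j>J}|H_j|(8X)^{-j}\leq2^{-J}e^{\mathcal M(4X)}\leq\tfrac12e^{\mathcal M(8X)} .
\]
Lemma \ref{lem: coefficients} bounds the remaining terms, so $\mathcal M(8X)=O(J\log n)$. With \eqref{4eq: zeros}, we find $m=\tO(X+m/X+E)$. Hence both $m$ and $\mathcal M(8X)$ are $\tO(E)$.

This proves (2). The other assertions follow from \eqref{3eq: polar}, \eqref{4eq: W} and \eqref{4eq: p}.
\end{proof}

\subsection{Estimates for the Cauchy transform}

\begin{cor}\label{cor: V}
{\rm(1)} We have $V(x)\leq\tO(\sqrt{n|x|})$ for $10X\leq|x|\leq2n$, $|\arg x|\leq3\pi$.

{\rm(2)} Let $|\arg x|\leq\pi/2-\delta$, $|x|\geq X^2$ and $x'=x+O(1)$. Then $U(x')-U(x)$ and $V(x')-V(x)$ are $\tO(E)$.

{\rm(3)} We have $V\leq\tO(E)$ on the sector $\Sigma=\{20X+z:|\arg z|\leq\pi/4\}$.
\end{cor}

\begin{proof}
(1) Fix a component. Choose $r\in[|x|,2|x|]$ with $|\cos br|\geq1/2$ and at distance at least $n^{-2}$ from all $|x_j|$. By Proposition \ref{prop: bounds} (4) and a dilated form of Lemma \ref{lem: Jensen}, $\log|pw_0|=\tO(\sqrt{nr})$ on the circle of radius $r$. For $f=\rho/(pw_0)$, Proposition \ref{prop: bounds} (1) bounds $f(r)$, and (3) bounds $f'$ along the circle. So $\log|\rho|\leq\tO(\sqrt{nr})$ there. Now apply the maximum principle to the entire function $\rho+pw_0\log x$.

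(2) On the disc of radius $\delta|x|/2$ about $x$, let $h$ be the harmonic function with boundary values $U$. By subharmonicity, $U\leq h$ and $V\leq-h+\tO(E)$. In view of $U+V\geq0$, we have $U=h+\tO(E)$ and $V=-h+\tO(E)$.

Both $U$ and $V$ are at most $\tO(\sqrt{n|x|})$ on the disc. For $V$ this follows from (1) when $|x|\leq n$, and from the Cauchy integral and Proposition \ref{prop: bounds} (4) when $|x|>n$. Hence $h=\tO(\sqrt{n|x|})$, and $\nabla h=\tO(\sqrt{n/|x|})=\tO(E)$ near $x$.

(3) Let $\tilde p$ be obtained from a component $p$ by reflecting in the line $\Re x=10X$ all zeros to the right of it. As $|\tilde p|=|p|$ on this line, the maximum principle gives $\log|\tilde p|+V\leq\tO(E)$ to its right. A comparison of factors shows that $|\tilde p(20X)|\geq|p(x_0)|$.

For $\Re\zeta\geq0$ and $|\arg z|\leq\pi/4$ we have
\[
|(z+\zeta)(z+\bar\zeta)|=\big|z^2+2z\Re\zeta+|\zeta|^2\big|\geq|\zeta|^2 .
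\]
Since $\tilde p$ is real, it follows that $|\tilde p|\geq|\tilde p(20X)|\geq n^{-2}/2$ on $\Sigma$.
\end{proof}

\section{Asymptotics for the periodic weight near the origin}\label{sec: origin}

Let $r_1$, $r$, $r_2$ be the multiples of $T$ nearest to $X^3$, $X^7$, $X^{11}$ respectively. By \eqref{3eq: cos}, $\log|w_0|=O(E)$ on the three corresponding circles.

\subsection{Passage to the double cover}

\begin{lem}\label{lem: sqrt}
There is a real number $c$ with $1\leq c\leq\tO(\sqrt n)$ such that
\[
V(x)\leq-c\Re\sqrt x+\tO(E),\qquad|x|=r,\quad|\arg x|\leq2\pi .
\]
\end{lem}

\begin{proof}
\emph{Step} 1. For $x\in\Sigma$, it follows from \eqref{3eq: basic}, Proposition \ref{prop: bounds} (1) and Corollary \ref{cor: V} (3) that
\begin{equation}\label{5eq: sides}
V(x)+V(xe^{\pm2\pi i})\leq\tO(E+|x|).
\end{equation}
Put $z=20X-x$. The function $V_++V_-$, with $0<\arg x<2\pi$, is subharmonic on the region $|\arg z|<3\pi/4$, $40X<|z|<n$. It is bounded on the straight sides by \eqref{5eq: sides}, and on the two arcs by Corollary \ref{cor: V} (1). Since $\Re z^{\pm3/5}\asymp|z|^{\pm3/5}$ on this region, the maximum principle gives
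\[
V_++V_-\leq\tO\big(E+\sqrt{nX}\,(X/|z|)^{3/5}+n^{2/5}|z|^{3/5}\big).
\]
The right side is $\tO(E)$ when $r_1/2\leq|x|\leq2r_2$.

\emph{Step} 2. Keep $|x|$ in this range, and let $\pi/10<\arg x<\pi/5$. Then $V(x)\leq\tO(E)$, and so $V(xe^{\pm2\pi i})\geq-\tO(E)$ by \eqref{3eq: lower}. Since
\[
\br(xe^{2\pi i})+\br(xe^{-2\pi i})=2\br(x),
\]
the two values $V(xe^{\pm2\pi i})$ differ by $\tO(E)$.

Apply Lemma \ref{lem: glue} in the variable $\zeta=\sqrt x$. We obtain a continuous subharmonic function $v(\zeta)$ on $r_1\leq|\zeta|^2\leq r_2$ with
\[
v(\sqrt x)=V(x)+\tO(E),\qquad-2\pi+\pi/10<\arg x<2\pi+\pi/5 .
\]
By Step 1 and \eqref{3eq: lower},
\[
\log|w_0(\zeta^2)|-\tO(E)\leq v(\zeta)+v(-\zeta)\leq\tO(E).
\]
Together with Corollary \ref{cor: V} (1), this gives $v=\tO(\sqrt{nr_i})$ on the boundary circle $|\zeta|^2=r_i$.

\emph{Step} 3. Let $h\geq v$ be the harmonic function with the same boundary values as $v$. Its even part is at most $\tO(E)$. Its odd part is $\Re\sum_{k\text{ odd}}c_k\zeta^k$, and the Fourier coefficients on the two boundary circles give
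\[
c_k=\tO\big(\sqrt n\,r_2^{(1-k)/2}\big),\qquad c_{-k}=\tO\big(\sqrt n\,r_1^{(1+k)/2}\big),\qquad k\geq1 .
\]
On $|\zeta|^2=r$, the terms other than $c_1\zeta$ contribute
\[
\tO\big(\sqrt n\,(r^{3/2}/r_2+r_1/r^{1/2})\big)=\tO(E).
\]
Hence $V(x)\leq\Re(c_1\sqrt x)+\tO(E)$ for $|x|=r$ and $-\pi\leq\arg x\leq2\pi$.

The function $V$ is even in $\arg x$. By \eqref{3eq: lower} and Corollary \ref{cor: V} (3), its values at $re^{\pm\pi i}$ and at $re^{2\pi i}$ are at least $-\tO(E)$. So $|\Im c_1|\sqrt r$ and $\Re c_1\sqrt r$ are at most $\tO(E)$. The lemma follows with $c=\max(1,-\Re c_1)$.
\end{proof}

\subsection{Comparison with Bessel functions}

\begin{prop}\label{prop: Bessel}
We have $c=2\sqrt{an}\,(1+O(1/\log n))$. Moreover, for $X\leq|x|\leq X^6$ and $|\arg x|\leq2\pi$,
\[
U(x)\leq c\,|\Re\sqrt x|+\tO(E),\qquad V(x)\leq-c\Re\sqrt x+\tO(E).
\]
\end{prop}

\begin{proof}
Put $q(x)=I_0(c\sqrt x)$ and $k(x)=2K_0(c\sqrt x)$, and let
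\[
\bq=\binom{xq'}q,\qquad\bk=\binom{xk'}k .
\]
Then $\bq\wedge\bk=1$, and $\bk+\bq\log x$ is entire. Therefore the matrix
\[
G=(w_0\bp,\ \br)\,(\bq,\ \bk)^{-1}
\]
is entire, with $\det G=w_0$. For $|x|\geq1$ and $|\arg x|\leq2\pi$, the classical asymptotics give
\[
\|\bq\|\leq Cc|x|e^{c|\Re\sqrt x|},\qquad\|\bk\|\leq Cc|x|e^{-c\Re\sqrt x}.
\]
By Lemma \ref{lem: sqrt} and \eqref{3eq: basic}, the vectors $w_0\bp$ and $\br$ satisfy the same bounds on $|x|=r$, up to a factor $e^{\tO(E)}$. Thus
\begin{equation}\label{5eq: G}
\log\|G(x)\|\leq\tO(E),\qquad|x|\leq r .
\end{equation}
The bounds for $U$ and $V$ follow from $w_0\bp=G\bq$ and $\br=G\bk$. Within distance $1/n$ of a zero of $w_0$, one uses the maximum principle for $\bp$.

It remains to find $c$. Consider on $L^2(0,T)$ the nonnegative operator with kernel
\[
K^{\rm B}(x,y)=\frac{\bq(x)\wedge\bq(y)}{x-y}=\frac{c^2}4\int_0^1q(sx)q(sy)\,ds .
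\]
For the Bessel kernel $\mathcal B(x,y)=\frac14\int_0^1J_0(\sqrt{sx})J_0(\sqrt{sy})\,ds$ on $(0,L)$, it is known that $\det(I-\mathcal B)=e^{-L/4}$ (see \cite{Ed} and \cite[\S I]{TW}). After rescaling to $(0,1)$, both sides are entire in $L$. Taking $L=-c^2T$, we obtain
\[
\det(I+K^{\rm B})=e^{c^2T/4}.
\]

Since $\det G=w_0$, we have $\bp(x)\wedge G(x)\bq(y)=\bq(x)\wedge\bq(y)$. Hence
\[
K(x,y)w_0(y)-K^{\rm B}(x,y)=\bp(x)\wedge\frac{G(y)-G(x)}{x-y}\bq(y).
\]
Put $B=c+n^{0.499}$. By \eqref{5eq: G} and \eqref{3eq: cos} on $|x|=2T$, the vectors $\bp$ and $\bq$ are bounded by $e^{CB}$ for $|x|\leq2T$. Expand the difference quotient of $G$ in powers of $y$. By \eqref{5eq: G}, the $j$-th term gives an operator of rank at most two and of norm at most $e^{CB}(T/r)^j$. So the singular values of $Kw_0-K^{\rm B}$ satisfy $s_j\leq e^{CB}X^{-j}$.

The inverses of $I+K^{\rm B}$ and $I+Kw_0$ have norms at most $e^{CB}$, by positivity and by Lemma \ref{lem: Fredholm}. Applying the inequality $|\det(I+A)|\leq\prod(1+s_j(A))$ to each of their two quotients, we find
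\[
\Big|\alpha Tn-\frac{c^2T}4\Big|\leq\sum_{j\geq1}\log\big(1+e^{CB}X^{-j}\big)=O\Big(\frac{B^2}{\log n}\Big).
\]
This gives $c^2=4an(1+O(1/\log n))$.
\end{proof}

\section{Pad\'e approximants of functions with an oscillating jump}\label{sec: transfer}

We now prove Theorem \ref{thm: main}. Put $R=PF-Q$, so that $R_--R_+=2\pi iwP$, and normalize $\max_{|x|=1}|P|=1$. For $|\arg x|\leq\pi$ let
\[
\mathcal N(x)=\max\big(\log|P(x)|-c\Re\sqrt x,\ \log|R(x)|+c\Re\sqrt x\big).
\]
We shall construct two subharmonic functions which are comparable to $\mathcal N$ for $|x|\asymp X^2$. One extends far out and the other extends close to the origin. Convexity will force their maxima on circles to be almost constant.

\subsection{The outer function}

For large $x\in\mathbb S$ put $\chi(x)=x+(2ib)^{-1}\log(f_1/f_2)$, or $\chi(x)=x$ if $b=0$. By (H2), we have $\chi(x)=x+O(1)$ and, with a suitable square root,
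\[
w(x)=D(x)^2w_0(\chi(x)),\qquad D^2=2\sqrt{f_1f_2}\,e^{ax-\alpha\chi}.
\]
Here $|D|\asymp1$ for $|x|\leq6n^{10}$, because $|\alpha-a|\leq n^{-10}$. Define
\[
\hat\bp=D^{-1}\bp(\chi),\qquad\hat\br_\pm=D\,\br_\pm(\chi).
\]
Then $\hat\bp\wedge\hat\br_\pm=1$ and $\hat\br_--\hat\br_+=2\pi iw\hat\bp$. So the holomorphic vector
\[
\bs=P\hat\br_\pm-R_\pm\hat\bp
\]
does not depend on the sign. We use the sign $+$ above the real axis and $-$ below it, which corresponds to the principal sheet, and we omit it from the notation. Since $P=\hat\bp\wedge\bs$ and $R=\hat\br\wedge\bs$,
\begin{equation}\label{6eq: condition}
\tfrac12\|\bs\|\leq\max\big(|P|\,\|\hat\br\|,\ |R|\,\|\hat\bp\|\big)\leq\|\hat\bp\|\,\|\hat\br\|\,\|\bs\| .
\end{equation}

On the annulus $X^2<|x|<6n^{10}$, consider the subharmonic functions
\begin{align*}
u_1&=\log\|\bs\|,&&|\arg x-\pi|<\pi/2+2\delta,\\
u_2&=\max(\log|P|+V,\ \log|R|+U),&&|\arg x|<\pi/2-\delta .
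\end{align*}
They differ by $\tO(E)$ on the overlap, by \eqref{6eq: condition}, Proposition \ref{prop: bounds} (1) and Corollary \ref{cor: V} (2). Let $u^{\rm out}$ be the function given by Lemma \ref{lem: glue}. Since $c(\sqrt\chi-\sqrt x)=O(E)$, Proposition \ref{prop: Bessel}, \eqref{3eq: lower} and \eqref{6eq: condition} give
\begin{equation}\label{6eq: out}
u^{\rm out}=\mathcal N+\tO(E),\qquad X^2<|x|<X^3 .
\end{equation}

\begin{lem}\label{lem: infinity}
There are $\varrho_1\in[n^{10},2n^{10}]$ and $\varrho_2\in[4n^{10},5n^{10}]$ such that
\[
\max_{|x|=\varrho_2}u^{\rm out}\leq\max_{|x|=\varrho_1}u^{\rm out}+\tO(E).
\]
\end{lem}

\begin{proof}
By (H1) and (H2), $F$ differs from $\int_{-\infty}^{-2}w(t)(x-t)^{-1}dt$ by a function holomorphic on $2<|x|\leq\infty$. Expand $(x-t)^{-1}$, moving the path slightly when $x$ is near it. This shows that, for large $|x|$, the remainder after $\nu$ terms of the asymptotic series of $F$ is at most $(C\nu/|x|)^\nu$. The same argument applies to $\br$, with a further factor $e^{O(n^3)}$.

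Take $\nu=n^4$. We obtain Laurent polynomials $R^\flat=O(x^{\ell-n})$ and $\br^\flat=O(x^{-n})$ of degree $O(\nu)$. They are within $e^{-\nu}$ of $R$ and $\br$ for $n^9\leq|x|\leq n^{11}$, $|\arg x|\leq\pi$, and at bounded distance beyond the cut. In this range $\log\|\bp\|$ and $\log\|\br^\flat\|$ are $O(n^3)$, by \eqref{3eq: lower} and \eqref{3eq: rough}.

The three components $p$ and the three functions $\rho^\flat=\be\cdot\br^\flat$ have $O(n^4)$ zeros in all. Choose the circles $|x|=\varrho_i$ at distance at least $n^5$ from these zeros. On the circles, a bounded shift of $x$ multiplies each $p$ and each $\rho^\flat$ by $1+O(1/n)$. Hence
\[
\|\hat\bp\|\asymp\|\bp\|,\qquad\|\hat\br\|\asymp\|\br^\flat\|,\qquad H=(\kappa-1+o(1))\,p\rho^\flat+O(1).
\]
Proposition \ref{prop: bounds} (2) and \eqref{3eq: polar} show that $\|\bp\|\,\|\br^\flat\|\leq e^{\tO(E)}$ there. By \eqref{6eq: condition},
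\[
\max_{|x|=\varrho_i}u^{\rm out}=\max_{|x|=\varrho_i}\log\max\big(\|P\br^\flat\|,\ \|R^\flat\bp\|\big)+\tO(E).
\]
The replacement of $R$ by $R^\flat$ is harmless, since $\max\|P\br^\flat\|\geq e^{-Cn^3}$. Both $x^{-\ell}P\br^\flat$ and $x^{-\ell}R^\flat\bp$ are holomorphic at infinity, so the maximum principle completes the proof.
\end{proof}

\subsection{The inner function}

Let $\Pi$ be the monic polynomial whose zeros are those of $w$ in the region $n^{-3}/2\leq|x|\leq2X^3$, $|\arg x-\pi|\leq\pi/2$. By (H1)--(H3), on each dyadic piece of a slightly larger region we have $\log|w|\leq CX^3$ everywhere and $\log|w|\geq-CX^3$ somewhere. Lemma \ref{lem: Jensen} gives $\deg\Pi=\tO(X^3)$ and
\begin{equation}\label{6eq: Pi}
\log|w/\Pi|=\tO(X^3),\qquad n^{-3}\leq|x|\leq X^3,\quad|\arg x-\pi|\leq\pi/4 .
\end{equation}

For $n^{-3}<|x|<X^3$ define
\[
f=R\,e^{c\sqrt x}\quad(|\arg x|<5\pi/4),\qquad g=\Pi P\,e^{-c\sqrt x}\quad(|\arg x|<\pi).
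\]
For $3\pi/4<\arg x<\pi$, the jump relation reads
\begin{equation}\label{6eq: jump}
f_-=e^{-2c\sqrt x}f+2\pi i\,(w/\Pi)\,g .
\end{equation}
There is a symmetric relation below the axis. Consider the subharmonic functions $\log\max(|f|,|g|)$ on $|\arg x|<\pi$ and $\log\max(|f_+|,|f_-|)$ on $|\arg x-\pi|<\pi/4$. By \eqref{6eq: Pi} and \eqref{6eq: jump}, they differ by $\tO(X^3)$ on the overlap. Let $u^{\rm in}$ be the function given by Lemma \ref{lem: glue}.

Call a circle \emph{good} if it stays at distance at least $n^{-3}$ from the zeros of $\Pi$. On good circles,
\begin{equation}\label{6eq: in}
u^{\rm in}=\mathcal N+\tO(E).
\end{equation}

\begin{lem}\label{lem: constant}
Let $\Lambda=\max_{|x|=1}u^{\rm in}$. Then $\max_{|x|=s}u^{\rm in}=\Lambda+\tO(E)$ for $n^{-2}\leq s\leq X^2$.
\end{lem}

\begin{proof}
The maxima of $u^{\rm out}$ and $u^{\rm in}$ on $|x|=s$ are convex functions of $\log s$. Choose good circles with radii in $[2X^2,3X^2]$ and in $[5X^2,6X^2]$. By Lemma \ref{lem: infinity} and convexity, the chord between these radii has slope at most $\tO(E)$ for $u^{\rm out}$. By \eqref{6eq: out} and \eqref{6eq: in}, the same is true for $u^{\rm in}$.

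For $n^{-3}<|x|\leq n^{-2}$ we have $c\sqrt{|x|}\leq1$ and $|F|\leq n^C$. Therefore
\[
\mathcal N=\log\max(|P|,|Q|)+O(\log n),
\]
and the maximum of the main term on $|x|=s$ is nondecreasing in $s$. Choose good circles with radii in $[n^{-2}/8,n^{-2}/4]$ and in $[n^{-2}/2,n^{-2}]$. The corresponding chord for $u^{\rm in}$ has slope at least $-\tO(E)$.

Between the two chords all slopes are thus $\tO(E)$, and $\log s$ ranges over an interval of length $O(\log n)$.
\end{proof}

\subsection{Conclusion}

Multiply $P$ and $Q$ by $e^{-\Lambda}$. By Lemma \ref{lem: constant}, both $\log|f|$ and $\log|g|$ are now at most $\tO(E)$ for $n^{-2}\leq|x|\leq X^2$.

Say that $f$ or $g$ is \emph{large} if its modulus is at least $e^{-\tO(E)}$ at some point of a fixed compact subset of its sector. By Lemma \ref{lem: Jensen}, applied in the variable $\log x$, a large function satisfies such a bound somewhere in every fixed disc of its sector.

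Consider the point of the unit circle where $u^{\rm in}$ is greatest. If it is within an angle $\pi/8$ of the negative axis, then $f$ is large. Otherwise $f$ or $g$ is large. On a fixed closed disc in $3\pi/4<\arg x<\pi$, the first term on the right of \eqref{6eq: jump} is $O(e^{-\sqrt n/C})$. As $\tO(E)=o(\sqrt n)$, it follows from \eqref{6eq: Pi} and \eqref{6eq: jump} that $f$ is large if and only if $g$ is. So both are large.

By Lemma \ref{lem: Jensen} again, $f$ and $g$ have $\tO(E)$ zeros in a neighbourhood of $\cK$. Remove the discs of radius $\exp(-n^{1/1000})$ about these zeros and about the zeros of $\Pi$. There are fewer than $\sqrt n$ such discs. On the rest of $\cK$, each of $\log|f|$, $\log|g|$ and $\log|\Pi|$ is $\tO(n^{0.496})$. Hence
\[
\log\Big|F-\frac QP\Big|=\log\Big|\frac{\Pi f}g\Big|-2c\Re\sqrt x=-2c\Re\sqrt x+\tO(n^{0.496}).
\]
By Proposition \ref{prop: Bessel}, $2c=4\sqrt{an}+O(\sqrt n/\log n)$. This proves Theorem \ref{thm: main}. \qed

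\begin{thebibliography}{FIK}

\bibitem[BY]{BY} L. Baratchart and M. Yattselev, \emph{Multipoint Pad\'e approximants to complex Cauchy transforms with polar singularities}, J. Approx. Theory \textbf{156} (2009), 187--211.

\bibitem[Co]{Co} H. Cohen, \emph{Computational number theory in relation with $L$-functions}, arXiv:1809.10904.

\bibitem[Do]{Do} T. Dokchitser, \emph{Computing special values of motivic $L$-functions}, Experiment. Math. \textbf{13} (2004), 137--149. Section numbers refer to arXiv:math/0207280.

\bibitem[Ed]{Ed} A. Edelman, \emph{Eigenvalues and condition numbers of random matrices}, SIAM J. Matrix Anal. Appl. \textbf{9} (1988), 543--560.

\bibitem[FIK]{FIK} A. S. Fokas, A. R. Its and A. V. Kitaev, \emph{The isomonodromy approach to matrix models in 2D quantum gravity}, Comm. Math. Phys. \textbf{147} (1992), 395--430.

\bibitem[Lo]{Lo} G. L\'opez, \emph{On the convergence of the Pad\'e approximants for meromorphic functions of Stieltjes type}, Math. USSR-Sb. \textbf{39} (1981), 281--288.

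\bibitem[Lu]{Lu} Y. L. Luke, \emph{The Special Functions and Their Approximations}, Vol. I, Academic Press, 1969.

\bibitem[Nu]{Nu} J. Nuttall, \emph{Asymptotics of diagonal Hermite--Pad\'e polynomials}, J. Approx. Theory \textbf{42} (1984), 299--386.

\bibitem[Qi]{Qi} Z. Qi, \emph{Theory of Bessel functions of high rank -- I: Fundamental Bessel functions}, arXiv preprint, 2014.

\bibitem[St]{St} H. Stahl, \emph{The convergence of Pad\'e approximants to functions with branch points}, J. Approx. Theory \textbf{91} (1997), 139--204.

\bibitem[TW]{TW} C. A. Tracy and H. Widom, \emph{Level spacing distributions and the Bessel kernel}, Comm. Math. Phys. \textbf{161} (1994), 289--309.

\bibitem[Va]{Va} M. Vanlessen, \emph{Strong asymptotics of Laguerre-type orthogonal polynomials and applications in random matrix theory}, Constr. Approx. \textbf{25} (2007), 125--175.

\end{thebibliography}

\end{document}
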